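\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set-up}

\begin{document}

\title[CMC tori in Berger hemispheres from round circles]{Constant mean curvature tori in Berger hemispheres from round circles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Liu and Ma that, for $\kappa>8\tau^2>0$, an open hemisphere of the Berger sphere $\mathbb{E}^3(\kappa,\tau)$ contains embedded rotational tori of every sufficiently large constant mean curvature. The profile curves are obtained from round circles in $\mathbb{S}^2$, and the closing problem is solved by one integration by parts. The proof also gives an explicit threshold for the mean curvature.
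\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

Alexandrov's reflection argument shows that a closed embedded surface of constant mean curvature (CMC) in an open hemisphere of the round $3$-sphere is a round sphere \cite{Ale56}. Shrinking or stretching the Hopf fibers turns the round sphere into a Berger sphere $\mathbb{E}^3(\kappa,\tau)$, where that argument no longer applies.

\medskip

\noindent\textbf{The conjecture of Fern\'andez and Mira.} It was conjectured in \cite[Section~4.5]{FM10} that rotational spheres are nevertheless the only closed embedded CMC surfaces in a Berger hemisphere. Liu and Ma \cite[Theorem~1.1]{LM26} showed that this is false whenever $\kappa>8\tau^2$. We give a simpler proof of their theorem, in the following effective form.

\begin{thm}[Tori in a hemisphere]\label{thm:main}
Assume that $\tau\neq0$ and $\kappa>8\tau^2$, and put
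\[
H_*=\frac{\kappa}{4|\tau|}\sqrt{\frac{\kappa}{\kappa-8\tau^2}}.
\]
For each $H\geq H_*$, the open hemisphere $\{\operatorname{Re}z>0\}$ of $\mathbb{E}^3(\kappa,\tau)$ contains a smooth embedded rotational torus with constant mean curvature $H$. In particular, the conjecture of Fern\'andez and Mira does not hold in $\mathbb{E}^3(\kappa,\tau)$.
\end{thm}

For $(\kappa,\tau)=(4,\frac12)$ the threshold is $H_*=2\sqrt2$. Thus Theorem~\ref{thm:main} also contains the example with $H=20$ of \cite[Theorem~1.2]{LM26}, which is established there by a separate computation.

\medskip

\noindent\textbf{Strategy.} Let $\rho$ and $\phi$ be colatitude and longitude on the unit sphere $\mathbb{S}^2$. A curve $(\rho,\phi)$ determines the profile $(\rho,\alpha)$ of a rotational surface through
\[
d\alpha=L(\rho)\,d\phi,
\]
where $L$ is a constant multiple of the length of the rotation orbits. The mean curvature of the surface is $\sqrt\kappa/2$ times the geodesic curvature of the curve (Proposition~\ref{prop:transfer}). Round circles therefore give CMC surfaces, and the profile closes if $\oint L\,d\phi=0$. Integration by parts shows that this period is positive for a circle lying where $L$ increases, and negative for one lying where $L$ decreases. The inequality $\kappa>8\tau^2$ says exactly that $L$ has an interior maximum. We slide a small circle across this maximum and stop when the period vanishes.

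\medskip

\noindent\textbf{Relation to earlier work.} The surfaces are not new. Torralbo \cite{Tor10} studied the rotational CMC surfaces of Berger spheres. Liu and Ma \cite{LM26} analyze the profile equations through a first integral, write the period as an improper integral, and find its zero from a uniform expansion as $H\to\infty$.

Closed profiles had been found earlier by K\"ase \cite[Theorem~3.6]{Kas22}, for general screw motions, under the name of \emph{tubes}; see also Manzano \cite{Man23} for tubes around horizontal geodesics. In the rotational case K\"ase's hypotheses, as stated in \cite[Section~2]{KT24}, become $\kappa>8\tau^2$ and $H>|\tau|\sqrt{\kappa/(\kappa-8\tau^2)}$. K\"ase and Torralbo \cite{KT24} studied the embeddedness of tubes and proved that a family of them converges to a geodesic orbit. For rotations this orbit lies in an open hemisphere, so these two papers provide a second route to counterexamples. That route also rests on a qualitative study of the profile equations.

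We keep two ideas from \cite{Kas22,LM26}: the period is killed by the intermediate value theorem, and the profile is simple because $\alpha$ turns only once on each half of it. The mean curvature formula \eqref{eq:curvature} is also known \cite[Theorem~2.3]{Kas22}, and its analogue for Hopf tori goes back to Pinkall \cite{Pin85}. The simplification comes from reading \eqref{eq:curvature} as the curvature of a spherical curve and using that curve throughout. No differential equation then has to be analyzed, and no singular integral, asymptotic expansion, or limit of surfaces occurs.

\medskip

\noindent\textbf{Scope.} The proof uses none of the results quoted above. We do not claim that $H_*$ is optimal. It exceeds K\"ase's bound for closing the profile, but it also guarantees embeddedness and containment in a hemisphere. The construction does not extend to $\kappa\leq8\tau^2$; see Remark~\ref{rem:range}.

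\section{Preliminaries}\label{sec:preliminaries}

In this section, we put the Berger metric in a form adapted to rotations.

\begin{setup}\label{setup:berger}
On $\mathbb{S}^3=\{(z,w)\in\mathbb{C}^2:|z|^2+|w|^2=1\}$, away from $\{zw=0\}$, write
\[
(z,w)=(c\,e^{i\alpha},s\,e^{i\beta}),\qquad c=\cos\tfrac{\rho}{2},\quad s=\sin\tfrac{\rho}{2},\quad 0<\rho<\pi .
\]
Given $\kappa>0$ and $\tau\neq0$, put $\sigma=2|\tau|/\sqrt\kappa$. The Berger sphere $\mathbb{E}^3(\kappa,\tau)$ is $(\mathbb{S}^3,\kappa^{-1}g)$, where
\[
g=d\rho^2+4\Big[c^2\,d\alpha^2+s^2\,d\beta^2+(\sigma^2-1)\big(c^2\,d\alpha+s^2\,d\beta\big)^2\Big].
\]
This is the model of \cite{LM26}, with $\rho=2r$. A surface is \emph{rotational} if it is invariant under the flow of $\partial_\beta$. Mean curvature is half the trace of the second fundamental form. Its value for $\kappa^{-1}g$ is $\sqrt\kappa$ times its value for $g$.
\end{setup}

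Define the positive function
\begin{equation}\label{eq:L}
L(\rho)=\frac{s}{\sigma}\sqrt{1-(1-\sigma^2)s^2},\qquad 0<\rho<\pi .
\end{equation}
Then $g_{\beta\beta}=4\sigma^2L^2$ and $g_{\alpha\alpha}g_{\beta\beta}-g_{\alpha\beta}^2=16\sigma^2s^2c^2=4\sigma^2\sin^2\rho$. Completing the square in $d\beta$, with $b(\rho)=g_{\alpha\beta}/g_{\beta\beta}$, we get
\begin{equation}\label{eq:metric}
g=d\rho^2+\frac{\sin^2\rho}{L^2}\,d\alpha^2+4\sigma^2L^2\,(d\beta+b\,d\alpha)^2 .
\end{equation}
In particular, the volume element of $g$ is $2\sigma\sin\rho\,d\rho\,d\alpha\,d\beta$.

\section{Rotational surfaces from spherical curves}\label{sec:transfer}

In this section, we attach a rotational surface to a curve in $\mathbb{S}^2$ and compute its mean curvature. Points of $\mathbb{S}^2$ are written $(x_1,x_2,x_3)=(\sin\rho\cos\phi,\sin\rho\sin\phi,\cos\rho)$.

\begin{prop}[Transfer of curvature]\label{prop:transfer}
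Let $(\rho(u),\phi(u))$, $u\in\mathbb{R}$, be a smooth regular curve in $\mathbb{S}^2$ which avoids the poles and has geodesic curvature $k$. Put
\begin{equation}\label{eq:surface}
\alpha(u)=\int_0^uL(\rho)\,\phi'\,dv,
\qquad
F(u,\beta)=\Big(\cos\tfrac{\rho(u)}{2}\,e^{i\alpha(u)},\ \sin\tfrac{\rho(u)}{2}\,e^{i\beta}\Big).
\end{equation}
Then $F$ is an immersion into $\mathbb{E}^3(\kappa,\tau)$ with mean curvature $\frac{\sqrt\kappa}{2}k$, for one of the two choices of unit normal.
\end{prop}

\begin{proof}
We may take $u$ to be arclength, so that $\rho'=\cos\theta$ and $\sin\rho\;\phi'=\sin\theta$ for a smooth function $\theta$. By \eqref{eq:metric}, the fields
\[
e_1=\partial_\rho,\qquad e_2=\frac{L}{\sin\rho}\,(\partial_\alpha-b\,\partial_\beta)
\]
are $g$-orthonormal and orthogonal to $\partial_\beta$. The volume element gives $\operatorname{div}e_1=\cot\rho$ and $\operatorname{div}e_2=0$. Put
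\[
T=\cos\theta\,e_1+\sin\theta\,e_2,\qquad N=-\sin\theta\,e_1+\cos\theta\,e_2 .
\]
Since $\alpha'=L\sin\theta/\sin\rho$, we have $F_u=T+b\alpha'\partial_\beta$, while $F_\beta=\partial_\beta$. Hence $F$ is an immersion, $N$ is a unit normal, and $T$ is a tangent field with $T(\theta)=\theta'$. Extend $\theta$ locally off the surface, and with it the unit field $N$. The mean curvature $H_g$ with respect to $g$ satisfies
\begin{equation}\label{eq:curvature}
2H_g=-\operatorname{div}N=T(\theta)+\sin\theta\,\operatorname{div}e_1-\cos\theta\,\operatorname{div}e_2=\theta'+\cot\rho\,\sin\theta .
\end{equation}
On $\mathbb{S}^2$, the orthonormal fields $\partial_\rho$ and $\partial_\phi/\sin\rho$ also have divergences $\cot\rho$ and $0$. The same computation there gives Liouville's formula $k=\theta'+\cot\rho\,\sin\theta$. Thus $H_g=k/2$, and rescaling the metric finishes the proof.
\end{proof}

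\section{Round circles}\label{sec:circles}

In this section, we record the shape of a round circle in the coordinates $(\rho,\phi)$.

For $0<R<m<\pi-R$, the circle of radius $R$ centered at $(\rho,\phi)=(m,0)$ is
\begin{equation}\label{eq:circle}
\begin{aligned}
x_1&=\cos R\,\sin m+\sin R\,\cos m\,\cos u,\\
x_2&=\sin R\,\sin u,\\
x_3&=\cos R\,\cos m-\sin R\,\sin m\,\cos u .
\end{aligned}
\end{equation}
Its geodesic curvature is $\cot R$. Since $\sin(m\pm R)>0$, it lies in $\{x_1>0\}$. Hence $\rho=\arccos x_3$ and $\phi=\arctan(x_2/x_1)$ are smooth in $(u,m)$ and $2\pi$-periodic in $u$, with $\rho$ even and $\phi$ odd in $u$.

\begin{lem}[Shape of a circle]\label{lem:circle}
The following hold for $0<u<\pi$.
\begin{enumerate}
\item $\rho'<0$ and $m-R<\rho<m+R$.
\item There is $u_0\in(0,\pi)$ such that $\phi'>0$ for $u<u_0$ and $\phi'<0$ for $u>u_0$.
\item $0<\phi\leq\frac{\pi}{2}\sin R/\sin m$.
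\end{enumerate}
\end{lem}

\begin{proof}
The function $\cos\rho=x_3$ has positive derivative on $(0,\pi)$ and runs from $\cos(m+R)$ to $\cos(m-R)$. This is (1). Next,
\begin{equation}\label{eq:phi-prime}
\sin^2\rho\;\phi'=x_1x_2'-x_2x_1'=\sin R\,(\cos R\,\sin m\,\cos u+\sin R\,\cos m).
\end{equation}
The last factor decreases strictly from $\sin(m+R)>0$ to $-\sin(m-R)<0$, which gives (2). Finally, $0<\phi<\frac\pi2$ because $x_1,x_2>0$. The law of sines, in the triangle formed by the north pole, the center, and the moving point, gives $\sin\phi\leq\sin R/\sin m$. Now (3) follows from $\phi\leq\frac\pi2\sin\phi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section, we choose the circle so that its surface is an embedded torus in a hemisphere.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis on $\kappa$ and $\tau$ means that $0<\sigma^2<\frac12$. Define $R_0\in(0,\frac\pi4)$ and $\rho_0\in(\frac\pi2,\pi)$ by
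\[
\tan R_0=\sqrt{1-2\sigma^2},\qquad \rho_0=\pi-2R_0 .
\]
By \eqref{eq:L}, $\sigma^2L^2$ is a concave quadratic in $s^2$, with vertex at $s^2=1/(2-2\sigma^2)=\cos^2R_0$, that is, at $\rho=\rho_0$. Hence
\begin{equation}\label{eq:max}
L'>0\ \text{ on }(0,\rho_0),\qquad L'<0\ \text{ on }(\rho_0,\pi),\qquad L\leq L(\rho_0)<\frac{\cos R_0}{\sigma}.
\end{equation}
Define $R\in(0,\frac\pi2)$ by $H=\frac{\sqrt\kappa}{2}\cot R$. The assumption $H\geq H_*$ is equivalent to
\begin{equation}\label{eq:small}
\tan R\leq\sigma\tan R_0 .
\end{equation}
In particular $R<R_0$, so every $m\in[\rho_0-R,\rho_0+R]$ satisfies
\begin{equation}\label{eq:m}
R<R_0<m<\pi-R_0<\pi-R .
\end{equation}
For each such $m$, Proposition~\ref{prop:transfer} turns the circle \eqref{eq:circle} into a rotational immersion $F$ with constant mean curvature $H$. The function $\alpha$ of \eqref{eq:surface} is odd, and $\alpha'$ is $2\pi$-periodic. Three steps remain.

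\medskip

\noindent\textbf{Step 1.} We choose $m$ so that the profile closes.

Since $\phi(0)=\phi(\pi)=0$ and $\rho'<0$ on $(0,\pi)$, integration by parts gives
\begin{equation}\label{eq:period}
\alpha(\pi)=\int_0^\pi L(\rho)\,\phi'\,du=\int_0^\pi L'(\rho)\,\phi\,|\rho'|\,du .
\end{equation}
The weight $\phi\,|\rho'|$ is positive on $(0,\pi)$. If $m=\rho_0-R$, then $\rho<\rho_0$ on this interval by Lemma~\ref{lem:circle}(1), so $\alpha(\pi)>0$ by \eqref{eq:max}. If $m=\rho_0+R$, then $\rho>\rho_0$, so $\alpha(\pi)<0$. By continuity, we can fix $m$ between these values with $\alpha(\pi)=0$. Then $\alpha(-\pi)=0$ too, so $\alpha$ is $2\pi$-periodic and $F$ is an immersion of the torus $(\mathbb{R}/2\pi\mathbb{Z})^2$.

\medskip

\noindent\textbf{Step 2.} We show that the torus lies in a hemisphere.

By Lemma~\ref{lem:circle}(2), $\alpha$ increases strictly from $0$ on $[0,u_0]$ and decreases strictly to $0$ on $[u_0,\pi]$. So for $0<u<\pi$, using \eqref{eq:max}, Lemma~\ref{lem:circle}(3), \eqref{eq:m}, and \eqref{eq:small} in turn,
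\begin{equation}\label{eq:amplitude}
0<\alpha(u)\leq\alpha(u_0)\leq\frac{\cos R_0}{\sigma}\,\phi(u_0)\leq\frac\pi2\cdot\frac{\sin R}{\sigma\tan R_0}<\frac\pi2 .
\end{equation}
As $\alpha$ is odd and periodic, $|\alpha|<\frac\pi2$ everywhere. Thus $\operatorname{Re}z=\cos\frac\rho2\,\cos\alpha>0$ on the torus.

\medskip

\noindent\textbf{Step 3.} We show that the torus is embedded.

Suppose that $F(u,\beta)=F(\tilde u,\tilde\beta)$ with $u,\tilde u\in(-\pi,\pi]$. Then $\beta=\tilde\beta$ modulo $2\pi$ and $\rho(u)=\rho(\tilde u)$. Also $\alpha(u)=\alpha(\tilde u)$, because $|\alpha|<\frac\pi2$. Since $\rho$ is even and strictly monotone on $[0,\pi]$, we have $\tilde u=\pm u$. If $\tilde u\neq u$, then $0<|u|<\pi$ and $\alpha(u)=\alpha(-u)=-\alpha(u)$, contrary to \eqref{eq:amplitude}. So $F$ is an injective immersion of a compact torus, hence an embedding.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

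We end with two remarks on the period formula \eqref{eq:period}. Neither is needed for the proof.

\begin{rem}[The period as an area integral]\label{rem:area}
Take $\kappa=4$, so that $H=\cot R$. The circle \eqref{eq:circle} has speed $\sin R$, and \eqref{eq:phi-prime} can be rewritten as
\[
\sqrt{t(1-t)}\,\sin\theta=H(t-a),\qquad\text{where}\quad t=\sin^2\tfrac\rho2,\quad 1-2a=\frac{\cos m}{\cos R}.
\]
This is the energy relation of \cite[Proposition~3.1]{LM26}, and the range $R<m<\pi-R$ corresponds to their range $0<a<1$. Their holonomy is therefore
\[
2\alpha(\pi)=\iint_B L'(\rho)\,d\rho\,d\phi,
\]
where $B$ is the disc of radius $R$ bounded by the circle. The leading term of their expansion is the area of $B$ times the value of $L'/\sin\rho$ at its center.
\end{rem}

\begin{rem}[The range of parameters]\label{rem:range}
If $\kappa\leq8\tau^2$, then $\sigma^2\geq\frac12$ and $L'>0$ on all of $(0,\pi)$. By \eqref{eq:period}, the period is then positive for every circle \eqref{eq:circle}. So the zero-holonomy profiles of \cite{LM26} exist for no $H>0$ in this range, a point left open in the introduction of that paper. This agrees with K\"ase's necessary condition for tubes, recalled in \cite[Section~2]{KT24}. The argument says nothing about non-rotational surfaces.
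\end{rem}

\end{document}
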